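\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tM}{\tilde M}
\newcommand{\tX}{\tilde X}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{H\"older Stability in a Calder\'on Problem for Force-Free Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
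\maketitle

\begin{abstract}
On a compact Riemannian $3$-manifold with connected boundary, we study Beltrami fields whose proportionality factor is prescribed where the field enters the manifold and is arbitrarily close to a constant. Their boundary values define a nonlinear extension of the normal-to-tangential map of Enciso and Valero. We first show that this map determines a smooth manifold of arbitrary topology up to isometry. We then prove that the recovery is globally H\"older stable, with any exponent below $1/3$, and that a finite-dimensional family of inputs suffices. No H\"older estimate holds when the factor is exactly constant. The proofs rest on fields with degenerate stagnation points. Such a point can be made to act as a valve, and the current passing through it can be measured on the boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

The geometric form of Calder\'on's problem \cite{Cal} asks whether a compact Riemannian manifold is determined by the boundary Cauchy data of its harmonic functions. Since measurements are never exact, one also wants to know how an error $\delta$ in the data affects the metric. Here the problem has a basic defect. Even for smooth isotropic conductivities, the error in the coefficient cannot be bounded by any power of $\delta$.

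In this paper we show that the Calder\'on problem for force-free fields does not have this defect. A force-free field, or Beltrami field with factor $\alpha$, on an oriented Riemannian $3$-manifold $(M,g)$ is a solution of
\begin{equation}\label{ff}
\curl_g u=\alpha u,\qquad \operatorname{div}_g u=0 .
\end{equation}
These fields are the steady Euler flows with constant Bernoulli function, and the magnetic equilibria with constant pressure. The function $\alpha$ is one of the unknowns, and is constant along field lines. Enciso and Valero \cite{EV} introduced the inverse boundary problem for the linear case, in which $\alpha$ equals a constant $\lambda\neq0$. We let $\alpha$ differ from $\lambda$ by an arbitrarily small amount. Our main result is that boundary measurements then determine the metric with H\"older stability, with no assumption on its curvature, its geodesics or the topology of the interior.

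\subsection{Uniqueness and stability in the anisotropic Calder\'on problem}

In dimension at least three, uniqueness for real-analytic metrics goes back to \cite{LeeU,LU,LTU}. Enciso and Valero adapted these ideas to Beltrami fields with constant factor, and recovered simply connected real-analytic $3$-manifolds. For the Laplacian, uniqueness for all smooth metrics, even from local data, was recently obtained by OpenAI \cite{OAI}. The argument was simplified and extended to magnetic Schr\"odinger operators by C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU}. These are uniqueness theorems, and we do not use them.

Much less is known about stability. Alessandrini \cite{Ale} proved a logarithmic estimate for isotropic conductivities, and Mandache \cite{Man} showed that the logarithm cannot be avoided; see \cite{KRS} for the generality of this phenomenon. For metrics, logarithmic estimates are available in special geometries, for instance in \cite{DKN}.

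It has been understood since \cite{KLU} that a nonlinearity can make an inverse problem easier. For elliptic equations, higher order linearization \cite{FO,LLLS} gives strong uniqueness results, but the estimate in \cite{LLLS} is again logarithmic. The H\"older estimates of \cite{Cho,Kia} concern the recovery of a nonlinear law in a known geometry. We know of no published H\"older estimate for general smooth metrics in a Calder\'on problem at a fixed frequency.

\subsection{The nonlinear normal-to-tangential map}

Fix $\lambda\in\R\setminus\{0\}$, a closed connected oriented surface $S$ of genus $m\ge0$, and disjoint simple loops $c_1,\dots,c_m$ in $S$ that are independent in homology. Throughout, $M$ is a smooth compact connected oriented $3$-manifold with oriented boundary $S$, and metrics are smooth. We identify vector fields with $1$-forms by means of the metric. If $\iota:S\to M$ is the inclusion, the tangential part and the outward flux of $u$ are
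\[
u_t:=\iota^*u,\qquad u_n:=\iota^*(*u).
\]
The space of linear inputs is the Fr\'echet space
\[
\cV:=\Big\{v=(f,\kappa)\in\Omega^2(S)\times\R^m : \int_Sf=0\Big\},
\]
on which we also use the norm $\|v\|:=\|f\|_{C^1}+|\kappa|$. Writing $\alpha=\lambda+\vp$, we consider the problem
\begin{equation}\label{bvp}
du=(\lambda+\vp)*u,\qquad d*u=0,\qquad u_n=f,\qquad \int_{c_i}u=\kappa_i .
\end{equation}
We call $g$ \emph{nonresonant} if $u=0$ is the only solution with $\vp=0$ and $v=0$. For a given metric this excludes a discrete set of values of $\lambda$. If $g$ is nonresonant, then \eqref{bvp} with $\vp=0$ has a unique solution, which we denote by $w_g[v]$ or $w[v]$.

Following Grad and Rubin \cite{GR}, we prescribe $\vp$ on the inflow set $\{f<0\}$. The boundary values of $\vp$ are encoded in the \emph{excess current}
\[
j:=du_t-\lambda f,
\]
which equals $\vp f$ for classical solutions.

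\begin{definition}\label{def:sol}
Let $v\in\cV$ and $0\le a\in C^\infty(S)$. A {\bf solution with input} $(v,a)$ is a pair $(u,\vp)\in W^{1,4}\times L^\infty$ satisfying \eqref{bvp} and the following conditions:
\begin{enumerate}
\item[(i)] $j=af$ on $\{f<0\}$;
\item[(ii)] $0\le\vp\le\max a$;
\item[(iii)] $\vp=0$ on $\{b<0\}$ whenever $b\in C^1(M)$ is positive on $\supp a$ and $u\cdot\nabla b>0$ on $\{b=0\}$.
\end{enumerate}
The {\bf nonlinear normal-to-tangential map} assigns to $(v,a)$ the set $\Sigma_g(v,a)$ of the tangential parts $u_t$ of these solutions.
\end{definition}

Fields in $W^{1,4}$ are continuous. Conditions (ii) and (iii) are a weak form of the usual convention that $\vp$ is carried in from the boundary and vanishes on the field lines that do not come from it. In particular, (iii) says that $\vp$ cannot escape from a trapping region. If $M$ is simply connected, then $\Sigma_g(\cdot,0)$ is the map of \cite{EV}, with the normal component recorded as a flux.

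Existence results for such problems in Euclidean domains can be found in \cite{Bin,BA,EPoS}. The last of these papers treats perturbations of a nonzero constant factor. The following version, proved in Section~\ref{sec:bvp}, requires no assumption on the field lines.

\begin{proposition}\label{prop:exist}
Let $\cG$ be a set of nonresonant metrics on $M$ which is compact in $C^\infty$. There are $\e_*,C>0$ such that solutions exist for all $g\in\cG$, $v\in\cV$ and $0\le a\le\e_*$, and every solution satisfies
\begin{equation}\label{near}
\|u-w_g[v]\|_{W^{1,4}}\le C\|v\|\max a .
\end{equation}
If $g^n\to g$ in $\cG$, $v^n\to v$ in $\cV$ and $a$ is fixed, then any corresponding sequence of solutions has a subsequence converging to a solution, uniformly in $u$ and weakly-$*$ in $\vp$.
\end{proposition}

We do not claim that the solution is unique. Our theorems need only one solution on each manifold for each input, and it does not matter which.

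\subsection{Main results}

Below, $\e_0$ is any number in $(0,\e_*]$, however small. The first result concerns uniqueness.

\begin{bigtheorem}\label{thm:unique}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be nonresonant, with common boundary $S$. Suppose that $\Sigma_{g_1}(v,a)$ and $\Sigma_{g_2}(v,a)$ intersect for all $v\in\cV$ and $0\le a\le\e_0$. Then there is an isometry $(M_1,g_1)\to(M_2,g_2)$ which is the identity on $S$.
\end{bigtheorem}

Given a subspace $V\subseteq\cV$ and a set $\cX\subseteq C^\infty(S,[0,1])$, we say that the data of $g_1$ and $g_2$ are \emph{$\delta$-close on $(V,\cX)$} if, for all $v\in V$, $\chi\in\cX$ and $0\le\e\le\e_0$, some element of $\Sigma_{g_1}(v,\e\chi)$ lies within $\delta\|v\|$ of some element of $\Sigma_{g_2}(v,\e\chi)$ in $C^0(S)$. Our main result is the following.

\begin{bigtheorem}\label{thm:stable}
Let $\cG_i$ be a $C^\infty$-compact set of nonresonant metrics on $M_i$, for $i=1,2$. Let $k\ge0$ and $0<\theta<\frac13$. There are a finite-dimensional space $V\subset\cV$, a finite set $\cX$ and constants $C,\delta_0>0$ with the following property. If the data of $g_1\in\cG_1$ and $g_2\in\cG_2$ are $\delta$-close on $(V,\cX)$, with $0<\delta\le\delta_0$, then there is a diffeomorphism $F:M_1\to M_2$, equal to the identity on $S$, such that
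\[
\|g_1-F^*g_2\|_{C^k(M_1)}\le C\delta^\theta .
\]
\end{bigtheorem}

The metrics are not assumed to be close, nor to agree near the boundary. The exponent depends neither on the manifold nor on the distance from $S$. For example, one may remove an arbitrarily small ball from any closed oriented $3$-manifold and make the measurements on the resulting sphere. The last result shows that the factor must be allowed to vary.

\begin{bigtheorem}\label{thm:unstable}
Let $M$ be the unit ball, and suppose that the Euclidean metric $g_0$ is nonresonant. There are nonresonant metrics $g_k,g_k'\to g_0$ in $C^\infty$ and positive numbers $d_k\to0$ such that
\[
\|\Sigma_{g_k}(v,0)-\Sigma_{g'_k}(v,0)\|_{C^0}\le (d_k)^k\|v\|,\qquad \|g_k-F^*g_k'\|_{C^2}\ge d_k
\]
for all $v\in\cV$ and all diffeomorphisms $F$ equal to the identity on $S$.
\end{bigtheorem}

The proofs of Theorems \ref{thm:unique} and \ref{thm:stable} represent a point $p$ by the space of inputs $v$ for which $w[v](p)=0$. This is a variant of the Poisson embedding of Lassas, Liimatainen and Salo \cite{LLS}. It is set up in Section~\ref{sec:fields}, where we also construct Beltrami fields with prescribed behaviour by the approximation method of Enciso and Peralta-Salas \cite{EP1,EP2}.

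Theorem~\ref{thm:unique} is proved in Section~\ref{sec:unique}. To first order in $a$, the data reveal the endpoints of the field lines of $w[v]$. We show that the birth of a pair of stagnation points can be recognized from these endpoints. The inputs at which this happens form a hypersurface of $\cV$, whose conormal is evaluation at the place of birth.

This argument gives no rate, but by compactness it reduces Theorem~\ref{thm:stable} to the case of nearby metrics. That case is treated in Section~\ref{sec:stable} with a more degenerate stagnation point. A change of size $s^2$ in the input opens a channel of radius comparable to $s$ through a surface that otherwise blocks the flow. The channel carries a flux of order $s^4$, and survives a perturbation of the factor of order $s^2$. It therefore produces a boundary signal of order $s^6$, which explains the exponent $1/3$. Theorem~\ref{thm:unstable} is proved in Section~\ref{sec:unstable} by Mandache's counting argument.

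Our theorems use the nonlinear data on the whole boundary. They do not decide whether $\Sigma_g(\cdot,0)$ alone determines a smooth metric. The constants in Theorem~\ref{thm:stable} are not effective, and we do not know whether $1/3$ is optimal.

\section{Beltrami fields with prescribed local behaviour}\label{sec:fields}

In this section we solve the direct problem, and then construct the linear fields that serve as probes. We extend $(M,g)$ to the open manifold $\tM$ obtained by attaching an exterior collar. When convenient, fields on $M$ are extended to $\tM$ by a continuous linear extension operator. If a field is being compared with one already defined on $\tM$, we extend the difference.

\subsection{Solving the boundary value problem}\label{sec:bvp}

Consider the map $u\mapsto(du,u_n)$ on coclosed $W^{1,4}$ forms. It takes values in the product of the closed $L^4$ $2$-forms on $M$ and the zero-mean $W^{3/4,4}$ $2$-forms on $S$. By Hodge theory \cite[Chapter 3]{Sch} it is Fredholm, with kernel of dimension $b_1(M)$ and cokernel of dimension $b_2(M)$. The Euler characteristic of $M$ is $1-m$, so the index is $m$. Adding the compact term $-\lambda*u$ and the $m$ periods gives an operator of index zero. Hence, for nonresonant $g$ and closed $J\in L^4$, the problem
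\begin{equation}\label{lin}
du-\lambda*u=J,\qquad d*u=0,\qquad u_n=f,\qquad\int_{c_i}u=\kappa_i
\end{equation}
has a unique solution, and
\begin{equation}\label{linest}
\|u\|_{W^{1,4}}\le C(\|J\|_{L^4}+\|v\|).
\end{equation}
With $*u$ as the unknown, the spaces do not depend on $g$. Thus nonresonance is an open condition and $C$ is locally uniform. By elliptic regularity, $w_g[v]$ is smooth and depends continuously on $(g,v)$ in $C^\infty$.

If $\lambda$ is not real, a solution of the homogeneous problem has $u_t$ closed with zero periods on the $c_i$. Then $(\lambda-\bar\lambda)\|u\|_{L^2}^2=\int_Su\wedge\bar u=0$. The resonant values are therefore discrete, by the analytic Fredholm theorem.

For a solution in the sense of Definition~\ref{def:sol}, Stokes' theorem gives
\begin{equation}\label{weak}
\int_M\vp\,u\cdot\nabla\psi=\int_S\psi j .
\end{equation}
Cutting off $\psi$ in a thin collar shows that $j=\vp_Sf$ for a function with $0\le\vp_S\le\max a$. In particular \eqref{weak} holds for all Lipschitz functions $\psi$.

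\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Estimate \eqref{near} follows from \eqref{linest} with $J=\vp*u$, if $\e_*$ is small. The embedding $W^{1,4}\subset C^0$ is compact, and \eqref{bvp} and (i)--(iii) are preserved under uniform convergence of $u$ and weak-$*$ convergence of $\vp$. This proves the last assertion.

For existence, fix a coclosed $u\in W^{1,4}$ with $u_n=f$. Let $\mathcal P(u)$ be the convex set of functions $\vp$ which satisfy (ii), (iii), and \eqref{weak} for some $j$ obeying (i). To see that it is not empty, take $\nu,\mu>0$ and solve
\[
\int_M\big(\nu\nabla\vp\cdot\nabla\psi+\mu\vp\psi-\vp\,u\cdot\nabla\psi\big)+\int_{f>0}\vp\psi|f|=\int_{f<0}a\psi|f|\qquad\text{for all }\psi\in H^1(M).
\]
The problem is coercive, because $\int_M\vp\,u\cdot\nabla\vp=\frac12\int_S\vp^2f$. Testing with $(-\vp)_+$ and $(\vp-\max a)_+$ gives (ii). Let $\nu\to0$ along a subsequence. The viscous term disappears since $\sqrt\nu\,\nabla\vp$ is bounded in $L^2$, and the trace on $\{f>0\}$ has a nonnegative weak limit.

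Let $b$ be as in (iii), and test the limit equation with $\psi=\min\{1,(-b)_+/t\}$. For small $t$ we have $u\cdot\nabla\psi\le0$, and $\psi=0$ on $\supp a$. Hence $\mu\int\vp\psi\le0$, which is (iii). Letting $\mu\to0$ gives an element of $\mathcal P(u)$.

Finally, consider the weakly-$*$ compact convex set of closed forms $J$ with $\|J\|_{L^\infty}\le\|v\|$. Send $J$ to the set $\{\vp*u:\vp\in\mathcal P(u)\}$, where $u$ solves \eqref{lin}. For small $\e_*$ this is a self-map with nonempty convex values, and its graph is closed by the first paragraph. The Kakutani--Fan--Glicksberg theorem provides a fixed point, which is a solution.
\end{proof}

\subsection{Formal solutions and their approximation}

A smooth $1$-form $\tilde u$ is a \emph{formal solution on} a set $K\subset\tM$ if $d\tilde u-\lambda*\tilde u$ vanishes to infinite order on $K$.

\begin{lemma}\label{lem:formal}
Let $\Pi\subset\tM$ be an embedded oriented surface and $\omega$ a $1$-form on it. There is a formal solution on $\Pi$ whose pullback to $\Pi$ is $\omega$. Its flux through $\Pi$ is $\lambda^{-1}d\omega$. The Taylor series of any formal solution at a point of $\Pi$ is determined by that of its pullback.
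\end{lemma}

\begin{proof}
Let $\tau$ be the signed distance to $\Pi$, let $\star$ be the Hodge star of the level surfaces of $\tau$, and write $\tilde u=\omega_\tau+h\,d\tau$. The equation reads
\[
\lambda h=\star\, d_\Pi\omega_\tau,\qquad \partial_\tau\omega_\tau=d_\Pi h-\lambda\star\omega_\tau .
\]
It determines all $\tau$-derivatives at $\tau=0$ recursively from $\omega_0=\omega$. Now apply Borel's lemma.
\end{proof}

We write $K_r$ for the closed $r$-neighbourhood of $K$.

\begin{lemma}\label{lem:runge}
Let $K\subset\tM$ be a finite set, a compact embedded arc, or the union of such an arc and a closed embedded disc that it crosses orthogonally at a single interior point. Let $\tilde u$ be a formal solution on $K$. For every small $r>0$ there is a solution of $dw=\lambda*w$ on $\tM$ with
\[
\|w-\tilde u\|_{C^2(K_r)}\le r^3 .
\]
We may require $w$ and $\tilde u$ to have the same $2$-jet at finitely many given points of $K$.
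\end{lemma}

\begin{proof}
Let $\Delta$ be the Hodge Laplacian and $Q:=\curl+\lambda-\lambda^{-1}dd^*$. Then
\[
(\curl-\lambda)Q=Q(\curl-\lambda)=\Delta-\lambda^2,
\]
and $Q$ acts on Beltrami fields of factor $\lambda$ as multiplication by $2\lambda$. The operator $\Delta-\lambda^2$ is elliptic and formally self-adjoint, and has the unique continuation property \cite{Aro}. The theorems of Lax and Malgrange \cite{Lax,Mal} thus give two facts on the connected open manifold $\tM$. The operator is surjective on smooth forms. Moreover, a solution near a compact set with connected complement is a $C^\infty$ limit, on that set, of global solutions.

Let $\chi_r$ be a standard cutoff equal to $1$ on $K_{2r}$ and supported in $K_{3r}$. Every $C^k$ norm of $\chi_r(\curl-\lambda)\tilde u$ is $O(r^\infty)$. By surjectivity and the open mapping theorem, this form equals $(\Delta-\lambda^2)h$, where $h=O(r^4)$ in $C^4$ on a fixed neighbourhood of $K$. Then $\tilde u-Qh$ is a Beltrami field near $K_r$, and $K_r$ has connected complement for small $r$. Approximate this field in $C^4(K_r)$ by a global solution $h'$ of $\Delta h'=\lambda^2h'$, and put $w:=Qh'/(2\lambda)$. This gives the estimate with $O(r^4)$ in place of $r^3$.

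The $2$-jets of global Beltrami fields at the given points form a finite-dimensional space. Letting $r\to0$ shows that it contains the jet of $\tilde u$. A correction of size $O(r^4)$, taken from a fixed finite-dimensional space of fields, therefore makes the jets agree.
\end{proof}

The restriction of such a field to $M$ is $w[v]$, where $v$ consists of its flux and periods.

In normal coordinates at a point, the lowest order homogeneous part of a formal solution is closed and coclosed for the Euclidean metric. It is therefore $dP$ for a homogeneous harmonic polynomial $P$, and is determined by its values on the plane $\{x_3=0\}$. We call it the \emph{leading term}. Every $dP$ occurs: apply Lemma~\ref{lem:formal} on $\Pi=\{x_3=0\}$ to a form $\omega=d(P|_\Pi)+O(|x|^{\deg P})$ such that $d\omega$ is $\lambda\,\partial_3P$ times the area form. Lemma~\ref{lem:runge} now gives the following.

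\begin{lemma}\label{lem:jets}
At each point of $M$, every leading term $dP$ with $\deg P\le3$ is attained by some $w[v]$. The values of $w[v]$ at finitely many distinct points can be prescribed arbitrarily. \qed
\end{lemma}

We shall use two models. Let $p\in M$ and let $e$ be a unit vector at $p$, pointing strictly outwards if $p\in S$. Choose an embedded unit speed arc $\gamma:[z_-,z_+]\to\tM$ with $\gamma(0)=p$ and $\gamma'(0)=e$, which has its endpoints outside $M$ and meets $S$ exactly twice, transversally. Let $x=(z,y)=(z,y_1,y_2)$ be Fermi coordinates along $\gamma$, and let $\cT_r:=\{z_-\le z\le z_+,\ |y|\le r\}$. Apply Lemma~\ref{lem:formal} on the strip $\{y_2=0\}$, with
\[
\omega=d\big(\tfrac13z^3-\tfrac12y_1^2\big)\qquad\text{or}\qquad\omega=d\big(\tfrac13z^3-\tfrac12zy_1^2\big).
\]
In both cases the vector field $\tX$ dual to the formal solution is tangent to the strip and equals $z^2\partial_z$ on $\gamma$. The leading terms at $p$ come from $P=\frac12(y_2^2-y_1^2)$ and $P=\frac13z^3-\frac12z|y|^2$. We obtain, respectively, the \emph{saddle-node model} and the \emph{valve model}:
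\begin{align}
\tX&=(z^2,\,-y_1,\,y_2)+O(|x||y|),\label{sn}\\
\tX&=(z^2-\tfrac12|y|^2,\,-zy)+O(|x|^2|y|).\label{valve}
\end{align}

\subsection{Embedding $M$ into a Grassmannian}

For a finite-dimensional subspace $V\subset\cV$, on which we fix an inner product, put
\[
G(p):=\{v\in V: w[v](p)=0\}.
\]
We call $V$ \emph{large} for $g$ if $G$ is injective and, at each point of $M$, all leading terms $dP$ with $\deg P\le3$ are attained with $v\in V$. Then $G$ maps $M$ smoothly into the Grassmannian of subspaces of codimension three. Its differential sends $Y\in T_pM$ to the map $G(p)\ni v\mapsto-\nabla_Yw[v](p)$. Since $\nabla w[v](p)$ can be any symmetric trace-free matrix, $G$ is an embedding.

The condition on leading terms says that the map taking $v$ to the $2$-jet of $w[v]$ at $p$ has the greatest possible rank, $3+5+7$. It is therefore open. By Lemma~\ref{lem:jets} and compactness, every dense subspace of $\cV$ contains a large subspace. Here one first makes $G$ an immersion, and then separates the pairs of points outside a neighbourhood of the diagonal. Largeness persists when $V$ is enlarged or $g$ is perturbed.

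We need some linear algebra. Let $\mathrm{Sym}_0$ be the space of real symmetric trace-free $3\times3$ matrices.

\begin{lemma}\label{lem:alg}
(a) If $RH$ is symmetric for all $H\in\mathrm{Sym}_0$, then the matrix $R$ is scalar.

(b) Let $T:\mathrm{Sym}_0\to\R^3$ be linear. If the field $T(\nabla^2P(x))$ is curl-free for every harmonic cubic $P$, then $T(H)=HY$ for some $Y\in\R^3$.
\end{lemma}

\begin{proof}
Complexify, and let $\zeta=(s^2-t^2,\,i(s^2+t^2),\,2st)$, so that $\zeta\cdot\zeta=0$. In (a), taking $H=\zeta\otimes\zeta$ shows that every such $\zeta$ is an eigenvector, so $R$ is scalar. In (b), taking $P=(\zeta\cdot x)^3$ gives $T(\zeta\otimes\zeta)=q(s,t)\zeta$. The components of $\zeta$ are coprime, so $q$ is a homogeneous quadratic polynomial. Thus $q=Y\cdot\zeta$ for some $Y$. The matrices $\zeta\otimes\zeta$ span the complexification of $\mathrm{Sym}_0$, and $Y$ is real because $T$ is.
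\end{proof}

For $0\le\beta\le1$ we write $A\la\beta$ if $|A|\le C_\tau\beta^{1-\tau}$ for every $\tau\in(0,1)$, and $A\approx A'$ if $A-A'\la\beta$. By interpolation, if a family of tensors is bounded in every $C^k$ and is $\la\beta$ in $C^0$, then it is $\la\beta$ in every $C^k$. The use of interpolation to absorb a loss of derivatives follows \cite{SU}.

\begin{lemma}\label{lem:rigid}
Let $g_1,g_2$ range over a compact set of nonresonant metrics on $M$ for which $V$ is large, and put $w_i:=w_{g_i}$. Suppose that $w_2[v]\approx Rw_1[v]$ for all unit $v\in V$, where the endomorphisms $R$ and $R^{-1}$ of $T^*M$ are bounded in every $C^k$. Then $g_1\approx g_2$, and $R\approx cI$ for a constant $c$. The case $\beta=0$ is included.
\end{lemma}

\begin{proof}
By interpolation we may differentiate the hypothesis. If $w_1[v](p)=0$, then $dw_2=\lambda*_2w_2\approx0$ at $p$, so the antisymmetric part of $R\,\nabla w_1(p)$ is $\la\beta$. Lemma~\ref{lem:alg}(a) gives $R\approx\mu I$, where $\mu:=\frac13\operatorname{tr}R$. Differentiating $w_2\approx\mu w_1$, we find
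\[
d\mu\wedge w_1\approx\lambda\mu\,(*_2-*_1)w_1 .
\]
At each point, $w_1$ is an arbitrary covector $\xi$. Wedging with it gives $\xi\wedge*_2\xi\approx\xi\wedge*_1\xi$. In dimension three the tensor density $\sqrt{\det g}\,g^{-1}$ determines $g$ smoothly, so $g_1\approx g_2$. The displayed formula then gives $d\mu\approx0$.
\end{proof}

\section{Recovering a smooth manifold from the nonlinear normal-to-tangential map}\label{sec:unique}

We now prove Theorem~\ref{thm:unique}. Fix a countable set $\cX_\infty\subset C^\infty(S,[0,1])$ with the following property: whenever a compact set is contained in an open set, some $\chi\in\cX_\infty$ equals $1$ on the former and is supported in the latter. We shall use the hypothesis only for $a=\e\chi$ with $\chi\in\cX_\infty$. Write $w_i:=w_{g_i}$. Taking $\e=0$ shows that $w_1[v]$ and $w_2[v]$ have the same tangential part.

\subsection{Following the field lines}

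A \emph{regular line} is a segment of an orbit which enters $M$ transversally, runs through the interior, and leaves transversally. Its \emph{action} is $\int w=\int|w|^2dt$. Regular lines persist under small perturbations.

Almost every inflow point of $w=w[v]$ starts a regular line. Indeed, the points whose orbits never return to $S$ carry no flux, because the flow preserves the finite volume of $M$. The orbits which touch $S$ tangentially consist of critical values of the flow map defined on an open subset of $S\times\R$. They fill a null set by Sard's theorem, and so they too carry no flux.

\begin{lemma}\label{lem:lines}
Suppose that $w_1[v]$ has a regular line from $x_-$ to $x_+$ with action $\cA$. Then $w_2[v]$ has regular lines with endpoints arbitrarily close to $x_-,x_+$ and action at most $\cA+1$.
\end{lemma}

\begin{proof}
Let $\Phi_i(x)$ and $\cA_i(x)$ be the exit point and action of the line of $w_i=w_i[v]$ entering at $x$, when it is regular. Choose a small disc $O\subset S$ around $x_-$ whose $w_1$-lines are regular and fill a flow box. Let $\chi\in\cX_\infty$ be supported in $O$, and take solutions $(u_i^\e,\vp_i^\e)$ with input $(v,\e\chi)$ and equal tangential parts. They have the same excess current $j^\e$.

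Along a sequence $\e\to0$ we have $u_i^\e\to w_i$ uniformly, while $\vp_i^\e/\e\to\vp_i\ge0$ and $j^\e/\e\to j$ weakly-$*$. The limits satisfy \eqref{weak}, and $j=\chi f$ on $\{f<0\}$. Green's formula gives $\int_Su_i^\e\wedge w_i=\int_{M_i}\vp_i^\e\,u_i^\e\cdot w_i$. The left side does not depend on $i$, so
\begin{equation}\label{action}
\int_{M_1}\vp_1|w_1|^2=\int_{M_2}\vp_2|w_2|^2 .
\end{equation}

The function $\vp_1$ vanishes outside the flow box. To see this, identify $O$ with the unit disc and use flow coordinates $(x,t)$. Put $b:=\rho+ct-|x|^2$, with $\rho<1$ close to $1$ and then $c>0$ small. After modifying $b$ near the lateral boundary of the box, we can extend it by a negative constant. For small $\e$, condition (iii) applies to $b$ and $u_1^\e$.

On a tube of regular lines, \eqref{weak} says that $\vp_i$ is constant along almost every line, and that this constant is the value of $j/f$ at both ends. The calculation in $M_1$ shows that, on $\{f>0\}$, the ratio $j/f$ is the continuous function $\chi\circ\Phi_1^{-1}$, extended by zero. The calculation in $M_2$ shows that this function takes the value $\chi(x)$ at $\Phi_2(x)$, for all $x$ in the open dense subset of $O$ where $\Phi_2$ is defined. Varying $\chi$ gives $\Phi_2=\Phi_1$ on that set.

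Finally, \eqref{action} and $\vp_2\ge0$ imply $\int_O\chi\cA_2|f|\le\int_O\chi\cA_1|f|$. Hence $\cA_2\le\cA_1$ on the same set.
\end{proof}

Let $\cR_i(v)\subset S\times S$ consist of the limits of the pairs of endpoints of regular lines of $w_i[v^n]$, where $v^n\to v$ and the actions remain bounded. Lemma~\ref{lem:lines} implies
\begin{equation}\label{relation}
\cR_1(v)\subseteq\cR_2(v).
\end{equation}

\subsection{Detecting the birth of stagnation points}

Fix an interior point $p\in M_1$ and a unit vector $e$ at $p$, and put
\[
\ell(v):=w_1[v](p)\cdot e .
\]
Apply Lemma~\ref{lem:runge} to the saddle-node model, with $K=\gamma$ and with equality of $2$-jets at $p$. This gives an input $v_0$, which depends on a small number $r$ chosen below. Let $\cH$ be a separable Hilbert space which is continuously and densely embedded in $\cV$ and contains $v_0$. One can build it from a dense sequence, using rapidly decreasing weights.

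Choose $h\in\cH$ with $\ell(h)=1$. By \eqref{sn}, the equations
\[
w_1[v+th](x)=0,\qquad\det\nabla w_1[v+th](x)=0
\]
have invertible Jacobian in $(x,t)$ at $(v,x,t)=(v_0,p,0)$. The inputs near $v_0$ whose field has a degenerate zero near $p$ therefore form a smooth hypersurface $W\subset\cH$. The range of $\nabla w_1[v_0](p)$ is $e^\perp$, so $T_{v_0}W=\ker\ell$.

\begin{lemma}\label{lem:wall}
If $r$ is small, then for every $v=(f,\kappa)\in W$ close to $v_0$ there are infinite sets $Z_-\subset\{f<0\}$ and $Z_+\subset\{f>0\}$ with $Z_-\times Z_+\subseteq\cR_1(v)$.
\end{lemma}

\begin{proof}
The eigenvalues at the degenerate zero are $0$ and a pair of opposite numbers close to $\pm1$. After a diffeomorphism close to the identity and a constant rescaling of time, the field $X=w_1[v]$ has the same $1$-jet at $x=0$ as $\tX$. Hence $|X-\tX|\le r^2|x|^2$ on $\cT_r$.

We first find an orbit which comes from the zero and leaves $M_1$ transversally. Let $\sigma=r/C_1$, and consider the pyramid $\{0<z\le z_0,\ |y_1|,|y_2|\le\sigma z\}$. We choose $z_0$ small, then $C_1$ large, and then $r$ small. By \eqref{sn}, we have $\dot z>0$ in the pyramid. On the face $|y_i|=\sigma z$,
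\[
\frac{d}{dt}\big(|y_i|-\sigma z\big)=(-1)^i\sigma z+O(\sigma z^2+r^2z^2).
\]
Backward orbits can thus leave only through the faces $y_1=\pm\sigma z$, and they do so transversally. On the segment $\{z=z_0,\ y_2=0\}$, these two ways of leaving define disjoint nonempty open sets. Some point of the segment belongs to neither, and its backward orbit tends to the zero. By Gronwall's inequality, its forward orbit satisfies $|y|\le C(\sigma+r^2)<r$ until it leaves $M_1$, which it does transversally. Reversing time gives an orbit which enters transversally and tends to the zero.

The family $w_1[v+th]$ undergoes a nondegenerate saddle-node bifurcation at $t=0$. Shoshitaishvili's reduction theorem \cite[\S32]{Arn} says that a family is locally topologically equivalent, continuously in the parameter, to the product of its restriction to a centre manifold and a linear saddle. Here this product is
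\[
\dot z=q(z,t),\qquad\dot y_1=-y_1,\qquad\dot y_2=y_2,
\]
where $q(\cdot,0)$ is positive except for a zero at $z=0$, and $q>0$ for small $t>0$.

The two orbits just found lie locally in $\{z\le0,\ y_2=0\}$ and $\{z\ge0,\ y_1=0\}$. By openness, there are points $(z',y_1,0)$ with $z'<0$ whose orbits enter transversally, at an infinite set $Z_-$ of boundary points. Likewise there are points $(z'',0,y_2)$ with $z''>0$ whose orbits leave transversally, at an infinite set $Z_+$. Take any one point of each kind. For $t>0$ let $\tau$ be the time of passage from $z'$ to $z''$, so that $\tau\to\infty$ as $t\to0$. One orbit joins $(z',y_1,e^{-\tau}y_2)$ to $(z'',e^{-\tau}y_1,y_2)$. It extends to a regular line whose endpoints converge to the chosen pair in $Z_-\times Z_+$.

It remains to bound the action. Use coordinates of class $C^2$ in which the centre manifold is $\{y=0\}$. Then $\dot z=q+O(|y|)$ with $q>0$, and the time derivative of $|y_2|-|y_1|$ is at least $|y|/2$. During the passage, the time integral of $|y|$ is therefore bounded, and hence so is that of $q$. The lines have bounded length, and thus bounded action.
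\end{proof}

For $q\in M_i$, let $E_i(q)\subset\cV^*$ be the three-dimensional space spanned by the components of $v\mapsto w_i[v](q)$.

\begin{proposition}\label{prop:match}
There is $q\in M_2$ such that $\ell\in E_2(q)$.
\end{proposition}

\begin{proof}
Suppose not. Then evaluation of $w_2$ at $q$ maps $T_{v_0}W$ onto $T_qM_2$ for every $q\in M_2$. By compactness, we may shrink $W$ so that this holds for all its tangent spaces. The parametric transversality theorem gives a nonempty open set $W'\subset W$ on which $w_2[v]$ has no zeros on $S$ and only nondegenerate zeros in the interior. We may assume that these finitely many zeros depend smoothly on $v$.

At a zero, $\nabla w_2$ is symmetric and trace-free. Each zero is therefore hyperbolic, and has either a one-dimensional unstable manifold (type A) or a one-dimensional stable manifold (type B). We claim that, for some $v\in W'$, no orbit in $M_2$ runs from a zero of type A to one of type B.

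Consider such an orbit $c(t)$. The two one-dimensional invariant manifolds meet a transversal disc in points that depend smoothly on $v$, and the connection persists when these points coincide. The components of the derivative of their difference in a direction $h$ are the Melnikov integrals \cite{Pal}
\[
\int_{\R}\xi(t)\cdot w_2[h](c(t))\,dt .
\]
Here $\xi$ ranges over the two-dimensional space of solutions of the adjoint variational equation that annihilate $\dot c$. All of them decay exponentially at both ends.

For $\xi\ne0$ this functional is not zero. Indeed, take Fermi coordinates along a short piece of $c$ on which $\xi\cdot\partial_{y_1}>0$. Apply Lemma~\ref{lem:formal} on $\{y_2=0\}$ to $\omega=d(y_1\rho(z))$, where $\rho\ge0$ is a bump function. After a cutoff, this is a formal solution on the closure of $c$ which equals $\rho\,dy_1$ on the short piece and vanishes on the rest. The closure of $c$ is a smooth embedded arc, so Lemma~\ref{lem:runge} and the density of $\cH$ provide the required $h$.

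The connection thus persists only on a submanifold of codimension two in $\cH$, which meets the hypersurface $W'$ in a nowhere dense set. Fix one branch of each of the two invariant manifolds, and a bound for the time of transit between fixed neighbourhoods of the zeros. The inputs in $W'$ with such a connection in $M_2$ form a closed set, which is locally contained in one of these submanifolds. The claim follows from Baire's theorem.

Fix $v$ as in the claim. By Lemma~\ref{lem:wall} and \eqref{relation}, every $(x_-,x_+)\in Z_-\times Z_+$ is a limit of endpoints of lines in $M_2$ with bounded action. These lines spend a bounded time outside any fixed neighbourhood of the zeros. Since the zeros are hyperbolic, a subsequence converges to a broken line from $x_-$ to $x_+$, that is, to a finite chain of orbits of $w_2[v]$ in $M_2$ joined at zeros.

Only finitely many inflow points lead to a zero of type B along an orbit in $M_2$. Choose $x_-\in Z_-$ different from them. Only finitely many outflow points are reached by a single orbit in $M_2$ from $x_-$ or from a zero of type A. Choose $x_+\in Z_+$ different from these. The broken line then contains zeros, the first of type A and the last of type B. Somewhere in the chain a zero of type A is followed by one of type B, contrary to the choice of $v$.
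\end{proof}

\subsection{Constructing the isometry}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Lemma~\ref{lem:jets}, the spaces $E_2(q)$ at distinct points are linearly independent. Let $p$ be an interior point of $M_1$. Apply Proposition~\ref{prop:match} to two nonzero elements of $E_1(p)$ and to their sum. It follows that the two lie in the same space $E_2(q)$. Hence $E_1(p)=E_2(F(p))$ for a unique point $F(p)$. For $p\in S$ this holds with $F(p)=p$, because fluxes and tangential parts agree. Exchanging the manifolds shows that $F$ is a bijection.

Choose $V$ large for both metrics, with embeddings $G_1$ and $G_2$. Since $G_i(p)$ is the annihilator of $E_i(p)$ in $V$, we have $G_1=G_2\circ F$. Thus $F$ is a diffeomorphism. It fixes $S$, so it preserves orientation. The equality of the kernels also gives $F^*w_2[v]=Rw_1[v]$ for $v\in V$, with $R$ smooth and invertible. Lemma~\ref{lem:rigid} with $\beta=0$ yields $F^*g_2=g_1$.
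\end{proof}

\section{H\"older stability of the recovery}\label{sec:stable}

In Section~\ref{sec:valve} we construct a valve at an arbitrary point and estimate the current through it. In Section~\ref{sec:reduce} we reduce Theorem~\ref{thm:stable} to nearby metrics in a suitable gauge. In Section~\ref{sec:compare} we use the valves to compare the two embeddings into the Grassmannian.

\subsection{The current through a valve}\label{sec:valve}

Let $g$ be nonresonant, let $p_0\in M$, and let $e$ be a unit vector at $p_0$. If $p_0\in S$, we require that $e$ point strictly outwards and not be normal to $S$. Take the arc $\gamma$ and the valve model \eqref{valve} at $(p_0,e)$.

Choose a smoothly embedded closed ball $B\subset\tM$ whose boundary is transverse to $S$ and crosses $\gamma$ orthogonally at $p_0$. We require $\gamma(z)$ to lie in the interior of $B$ for $z>0$ and outside $B$ for $z<0$. If $p_0$ is an interior point, a thin capsule around the outgoing half of $\gamma$ will do. If $p_0\in S$, take a small round ball and shorten $\gamma$. Let $b$ be a defining function of $B$, positive inside, with $db=dz$ at $p_0$. Let $\Gamma$ be the disc obtained from $\partial B$ by removing a small open disc away from $M$. Thus $\Gamma$ contains $\partial B\cap M$.

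We now modify the model so that it is a formal solution on $K:=\gamma\cup\Gamma$ and
\begin{equation}\label{barrier}
\tX\cdot\nabla b\le-c\dist(\cdot,p_0)^2\qquad\text{on }\Gamma .
\end{equation}
Near $p_0$ we have $z=O(|y|^2)$ on $\Gamma$, so \eqref{barrier} holds there by \eqref{valve}. Let $\tilde u$ be the model $1$-form. Every $2$-form on a disc is exact, so the germ at $p_0$ of the pullback of $\tilde u$ to $\Gamma$ extends to a form $\omega$ on $\Gamma$ with $d\omega\neq0$ away from $p_0$. Lemma~\ref{lem:formal} gives a formal solution $\hat u$ on $\Gamma$ which satisfies \eqref{barrier} and has the same Taylor series as $\tilde u$ at $p_0$. Glue $\tilde u$ and $\hat u$ with a cutoff which is homogeneous of degree zero near $p_0$, equal to $1$ in a cone around $\gamma$, and equal to $0$ in a cone around $\Gamma$. The result is smooth because $\tilde u-\hat u$ is flat at $p_0$. Its jets along $\gamma$ are unchanged, so \eqref{valve} still holds.

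Lemma~\ref{lem:runge} gives an input $v_0$ whose field is within $r^3$ of this model in $C^2(K_r)$ and has vanishing $1$-jet at $p_0$. Fix $\chi\in\cX_\infty$, supported away from $B$ and equal to $1$ near the point where $\gamma$ enters $M$.

For $p$ near $p_0$, we transport the coordinates, $B$, $K_r$ and $\tX$ by a diffeomorphism of $\tM$ which takes $p_0$ to $p$, depends smoothly on $p$, and is the identity for $p=p_0$. We keep the same names for the transported objects, and put $\xi_p:=dz|_p$. The measured quantity is
\begin{equation}\label{current}
I_p(u):=\int_{S\cap B}j=\int_{\partial(S\cap B)}u_t-\lambda\int_{S\cap B}f .
\end{equation}
For fixed $f$ it is a Lipschitz function of $u_t\in C^0(S)$, uniformly in $p$.

\begin{proposition}\label{prop:valve}
If $r$ is small, the following holds for $(p,v,g')$ in a neighbourhood of $(p_0,v_0,g)$ in $M\times\cV\times C^\infty$. Let $h$ range over a bounded subset of $\cV$, and write $w=w_{g'}$. There are constants $c_0,c,C,s_0>0$ such that, for $0<s\le s_0$, every solution $(u,\vp)$ for the metric $g'$ with input $(v+s^2h,\ c_0s^2\chi)$ has these properties:
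\begin{enumerate}
\item[(a)] If the $1$-jet of $w[v]$ vanishes at $p$, $w[h](p)=\partial_z$ and $\dist(p,S)\ge3s$, then $I_p(u)\ge cs^6$.
\item[(b)] If $I_p(u)>0$, then $\xi_p\cdot w[v](p)\ge-C\big(s^2+|w[v](p)|^2+|\nabla w[v](p)|^2\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose the neighbourhood so that the vector field $w[v]-\tX$ is $O(r^3)$ in $C^2(K_r)$. Put $\e:=c_0s^2$.

(a) By Taylor's formula and \eqref{near}, on $\cT_r\cap M$ we have
\begin{equation}\label{error}
u=\tX+s^2\partial_z+E,\qquad |E|\le C(r^3|x|^2+s^2|x|+\e)\le r^2(s^2+|x|^2).
\end{equation}
Here $r$ is fixed first, and then $s_0$ and $c_0$ are taken small. Consider
\[
\psi_\pm:=\sigma(s\pm z)e^{\pm Nz}-|y|,\qquad\Omega_\pm:=\{\psi_\pm>0\},\qquad\sigma:=r/C_1 .
\]
The constant $N$ is chosen below and depends only on the model. We take $C_1$ so large, depending on $N$, that $|y|<r\min\{1,s+|z|\}$ in $\Omega_\pm$. These sets are two narrow opposite cones which overlap near $p$.

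For small $r$, formulas \eqref{valve} and \eqref{error} give, almost everywhere in $\Omega_+\cap M$,
\[
u\cdot\nabla z\ge\tfrac34(s^2+z^2),\qquad
u\cdot\nabla|y|\le\big(-z+C_0(s^2+z^2)\big)|y|+Cr^2(s^2+z^2),
\]
where $C_0$ depends only on the model. Since $-z(s+z)\le s^2/4$, it follows that
\[
u\cdot\nabla\psi_+\ge\sigma e^{Nz}\Big[\big(\tfrac34+(\tfrac34N-C_0)(s+z)\big)(s^2+z^2)-\tfrac14s^2\Big]-Cr^2(s^2+z^2).
\]
Take $N=2C_0$. The same computation applies to $\psi_-$, so for small $r$ and $s$,
\begin{equation}\label{cones}
\pm\,u\cdot\nabla\psi_\pm\ge\tfrac18\sigma(s^2+z^2)\qquad\text{in }\Omega_\pm\cap M .
\end{equation}

Since $\dist(p,S)\ge3s$, the parts of the cones with $|z|\le s$ lie in the interior of $M$. As $r$ is small and $\gamma$ is transverse to $S$, the set $\Omega_-$ meets $S$ only near the entry point of $\gamma$. There $f<0$ and $\chi=1$, so $j=\e f$. Using \eqref{weak} with the positive part $\psi$ of $\psi_-$, we obtain
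\[
\int_M(\e-\vp)\,u\cdot\nabla\psi=\int_S\psi(\e f-j)=0 .
\]
Since $\vp\le\e$, inequality \eqref{cones} forces $\vp=\e$ in $\Omega_-\cap M$.

Next, $\Omega_+\cap S\subset B$. Also $j\ge0$ on $S\cap B$, because $j=\vp_Sf$ with $\vp_S\geq0$, and $j=0$ on the inflow part of $S\cap B$. Take $\psi:=\min\{1,(\psi_+)_+/s\}$ in \eqref{weak}. By \eqref{cones} the integrand $\vp\,u\cdot\nabla\psi$ is nonnegative. It is at least $\e\sigma s/8$ on the cylinder $\{|z|<s/2,\ |y|<\sigma s/4\}\subset\Omega_+\cap\Omega_-$, whose volume is comparable to $s^3$. Hence
\[
I_p(u)\ge\int_S\psi j=\int_M\vp\,u\cdot\nabla\psi\ge c\,\e s^4,
\]
which proves (a).

(b) Put $\mu:=|w[v](p)|+|\nabla w[v](p)|$, and let $\rho$ be the distance to $p$ in $\Gamma$. Apply Taylor's formula on $\Gamma$ to $(w[v]-\tX)\cdot\nabla b$. With \eqref{barrier} and \eqref{near}, it gives on $\Gamma\cap M$
\[
u\cdot\nabla b\le\xi_p\cdot w[v](p)+C\mu\rho+Cr^3\rho^2-c\rho^2+Cs^2\le\xi_p\cdot w[v](p)+C(\mu^2+s^2).
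\]
Suppose that the last expression is negative. Then $u\cdot\nabla b<0$ near $\partial B\cap M$. Taking $\psi=\min\{1,b_+/t\}$ in \eqref{weak} and letting $t\to0$ gives $I_p(u)\le0$.
\end{proof}

\subsection{Reducing to nearby metrics}\label{sec:reduce}

Let $V_n$ be increasing finite-dimensional subspaces with dense union $V_\infty\subset\cV$. Let $\cX_n$ be increasing finite sets with union $\cX_\infty$. Suppose that Theorem~\ref{thm:stable} fails. Then there are metrics $g_i^n\in\cG_i$ whose data are $\delta_n$-close on $(V_n,\cX_n)$, with $0<\delta_n\le1/n$, such that
\begin{equation}\label{contra}
\|g_1^n-F^*g_2^n\|_{C^k}>n\delta_n^\theta
\end{equation}
for every diffeomorphism $F$ equal to the identity on $S$.

Pass to a subsequence along which $g_i^n\to g_i$ in $C^\infty$. By Proposition~\ref{prop:exist}, the sets $\Sigma_{g_i}(v,\e\chi)$ intersect for $\chi\in\cX_\infty$ and $\e\le\e_0$, first for $v\in V_\infty$ and then for all $v\in\cV$. By Section~\ref{sec:unique}, the limits are isometric. We may thus assume that $M_1=M_2=M$ and that both sequences converge to the same metric $g$.

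We next choose the valves. Let $V'\subset V_\infty$ be large for $g$. Given $(p_0,e)$, approximate the input $v_0$ of Section~\ref{sec:valve} by some $v_0'\in V_\infty$. For $p$ near $p_0$, a small correction from $V'$ turns $v_0'$ into an input $v_p$ such that $w_g[v_p]$ has vanishing $1$-jet at $p$. We may arrange that $v_p$ depends continuously on $p$, and that $(p,v_p,g)$ lies in the neighbourhood of Proposition~\ref{prop:valve} for all $p$ in a compact neighbourhood of $p_0$.

Do this for three independent directions $e$, shrink the neighbourhood of $p_0$ so that the three covectors $\xi_p$ remain independent, and cover $M$ by finitely many such neighbourhoods. Let $V$ be spanned by $V'$ and the finitely many inputs $v_0'$. For large $n$, the space $V$ is large for $g_1^n$ and $g_2^n$, it is contained in $V_n$, and $\cX_n$ contains all the cutoffs $\chi$ used.

From now on we omit the index $n$. Thus $g_i$, $w_i$, $G_i$ and $\delta$ refer to the $n$-th terms. The index is always large, and constants do not depend on it.

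\begin{lemma}\label{lem:gauge}
Extend $G_1$ to an embedding of a fixed compact neighbourhood $M'$ of $M$, by extending the fields. After pulling back $g_2$ by diffeomorphisms which fix $S$ pointwise and tend to the identity in $C^\infty$, we have
\begin{equation}\label{gauge}
\dist(G_2(p),G_1(p))\le\dist(G_2(p),G_1(M'))+C\delta\qquad\text{for all }p\in M .
\end{equation}
\end{lemma}

\begin{proof}
Both embeddings converge smoothly to the one defined by $g$. Let $F(q)\in M'$ be such that $G_1(F(q))$ is the point of $G_1(M')$ nearest to $G_2(q)$. Then $F$ is smooth and tends to the identity in $C^\infty$.

For $q\in S$, the space $G_i(q)$ is the kernel of $v\mapsto(w_i[v]_t(q),f(q))$. These two surjections differ by $O(\delta)$, so $\dist(F(q),q)\le C\delta$ on $S$. Cutting off this displacement in a collar, we change $F$ by $O(\delta)$ in $C^0$ and by $o(1)$ in $C^\infty$ so that it fixes $S$. The new map $\hat F$ is a diffeomorphism of $M$, and we replace $g_2$ by $\hat F_*g_2$.
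\end{proof}

This change affects neither the data nor \eqref{contra}.

\subsection{Comparing the two embeddings}\label{sec:compare}

Put
\[
D[v]:=w_2[v]-w_1[v],\qquad\eta:=\sup_{v\in V,\ \|v\|\le1}\|D[v]\|_{C^1},\qquad\beta:=\eta^2+\delta^{1/3},
\]
where the fields are regarded as $1$-forms. Then $\eta\to0$. The identity $\lambda(*_2-*_1)w_1=dD-\lambda*_2D$ shows that $\|g_1-g_2\|_{C^0}\le C\eta$. Our aim is to prove that $\eta\la\beta$.

Let $L_i(p)\subset V$ be the subspace on which the $1$-jet of $w_i$ at $p$ vanishes. It has codimension $8$ and depends smoothly on $p$. Let $\pi_p$ be the orthogonal projection onto $L_1(p)$.

\begin{lemma}\label{lem:key}
We have $|D[\pi_pv](p)|\le C\beta\|v\|$ for all $p\in M$ and $v\in V$.
\end{lemma}

\begin{proof}
Let $s:=(C_2\delta)^{1/6}$ with $C_2$ large, and suppose first that $\dist(p,S)\ge3s$. Consider one of the three valves at $p$. Let $v\in L_1(p)$ lie within a small fixed distance of $v_p$. Since $\dist(v_p,L_1(p))\to0$, such inputs contain a ball of fixed radius in $L_1(p)$.

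Choose a bounded $h\in V$ with $w_1[h](p)=\partial_z$. There are solutions $u_1,u_2$ with input $(v+s^2h,c_0s^2\chi)$ whose tangential parts differ by $O(\delta)$. By \eqref{current} and Proposition~\ref{prop:valve}(a),
\[
I_p(u_2)\ge cs^6-C\delta>0 .
\]
The $1$-jet of $w_2[v]$ at $p$ is that of $D[v]$. Proposition~\ref{prop:valve}(b) therefore gives
\begin{equation}\label{lower}
\langle\xi_p,D[v](p)\rangle_{g_2}\ge-C\beta .
\end{equation}

Since that jet is $O(\eta)$, there is $\hat v\in L_2(p)$ with $\hat v-v=O(\eta)$. Applying the same argument to $\hat v$, with the two metrics exchanged, gives
\begin{equation}\label{upper}
\langle\xi_p,-D[\hat v](p)\rangle_{g_1}\ge-C\beta .
\end{equation}
Replacing $\hat v$ by $v$, or $g_1$ by $g_2$, changes the left side by $O(\eta^2)$. Thus \eqref{lower} and \eqref{upper} show that the linear functional $v\mapsto\langle\xi_p,D[v](p)\rangle_{g_2}$ is $O(\beta)$ on a ball of fixed radius in $L_1(p)$. Its norm on $L_1(p)$ is then $O(\beta)$. The three covectors $\xi_p$ form a basis, so the estimate follows.

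For unit $v$, the section $p\mapsto D[\pi_pv](p)$ has $C^1$ norm $O(\eta)$. In the remaining collar, of width $3s$, it is therefore bounded by $C\beta+C\eta s\le C\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $\nabla^\circ$ denote the symmetric trace-free part of the covariant derivative of $g_1$. The other parts of $\nabla w_1$ are determined by $w_1$, so $L_1(p)$ is the kernel of the surjection $v\mapsto(w_1[v](p),\nabla^\circ w_1[v](p))$. We can thus write
\begin{equation}\label{decomp}
D[v](p)=R_p\,w_1[v](p)+T_p\big(\nabla^\circ w_1[v](p)\big)+D[\pi_pv](p).
\end{equation}
The tensors $R$ and $T$ are $O(\eta)$, and all the terms are bounded in every $C^k$. By Lemma~\ref{lem:key} and interpolation, the last term is $\la\beta$ in $C^1$.

Choose a bounded $v$ such that $w_1[v]$ has leading term $dP$ at $p$, where $P$ is a harmonic cubic. Then $v\in L_1(p)$, and so $dD[v](p)=\lambda*_2D[v](p)=O(\beta)$. Taking the exterior derivative of \eqref{decomp} at $p$ shows that the curl of the linear field $T_p(\nabla^2P(x))$ is $\la\beta$. By Lemma~\ref{lem:alg}(b), there is $Y\in T_pM$ with $|Y|\le C\eta$ and $T_p(H)\approx HY$.

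For unit $v\in G_1(p)$, formula \eqref{decomp} now gives $w_2[v](p)\approx\nabla_Yw_1[v](p)$. In a local chart, this means that
\[
w_2[v](p)\approx w_1[v](p+Y),
\]
because $|Y|^2\le C\beta$. As linear maps of $v\in V$, both sides are within $O(\eta)$ of the surjection $v\mapsto w_1[v](p)$, and we have just compared them on its kernel. Writing their kernels as graphs over $G_1(p)$, we find
\[
\dist\big(G_2(p),G_1(p+Y)\big)\la\beta .
\]
Since $p+Y\in M'$, the gauge condition \eqref{gauge} gives $\dist(G_2(p),G_1(p))\la\beta$.

Define $\hat R_p$ by $w_2[v](p)=\hat R_pw_1[v](p)$ for $v\perp G_1(p)$. Then $\hat R\to I$ in $C^\infty$, and $w_2[v]\approx\hat Rw_1[v]$ for all unit $v\in V$. Lemma~\ref{lem:rigid} gives $g_1\approx g_2$ and $w_2[v]\approx c\,w_1[v]$ for a constant $c$. The tangential parts on $S$ differ by $O(\delta)$, so $c\approx1$. By interpolation,
\[
\eta\la\beta=\eta^2+\delta^{1/3}.
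\]
Since $\eta\to0$, the first term on the right can be absorbed. Hence $\eta\la\delta^{1/3}$ and $\beta\la\delta^{1/3}$. A final interpolation gives $\|g_1-g_2\|_{C^k}\le C\delta^\theta$. This contradicts \eqref{contra} for large $n$.
\end{proof}

\section{Instability for a constant factor}\label{sec:unstable}

We end by checking that the counting argument of \cite{Man} applies to the linear normal-to-tangential map.

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Fix $k\ge3$ and a smooth function $\rho$, supported in $\{|x|<1/10\}$, with $\Delta\rho(0)\ne0$. For large $n$ and each subset $A$ of $n^{-1}\mathbb Z^3\cap\{|x|<1/3\}$, put
\[
g_A:=\Big(1+n^{-k-1}\sum_{q\in A}\rho(n(x-q))\Big)g_0 .
\]
There are at least $2^{cn^3}$ of these metrics. They are within $O(1/n)$ of $g_0$ in $C^k$, and hence nonresonant.

Suppose that $A\ne A'$ and $\|g_A-F^*g_{A'}\|_{C^2}<d:=n^{-k-1}$, with $F$ the identity on $S$. Then $F$ changes Euclidean distances to boundary points by $O(d)$, so $F(x)=x+O(d)$. At a point belonging to exactly one of $A$ and $A'$, one of the metrics $g_A$ and $F^*g_{A'}$ is flat, while the scalar curvature of the other has size comparable to $n^2d$. This is impossible for large $n$.

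Next let $w_0:=w_{g_0}[v]$ and $w':=*_A^{-1}*_0w_0$. The form $w_{g_A}[v]-w'$ solves \eqref{lin} for $g_A$, with zero input and $J=d(w_0-w')$. This source is supported in $\{|x|\le1/2\}$. On that set the $C^1$ norm of $w_0$ is at most $C_N\|f\|_{H^{-N}}$ for every $N$, since the Poisson operator is smoothing in the interior. The metric is Euclidean near $S$. By \eqref{linest} and boundary regularity, the operators $\Sigma_{g_A}(\cdot,0)-\Sigma_{g_0}(\cdot,0)$ are therefore bounded from $H^{-N}$ to $H^N$, uniformly in $n$ and $A$.

Up to an error $O(n^{-\infty})$, these operators are determined by their $O(n^2)$ bounded matrix entries between spherical harmonics of degree at most $\sqrt n$. In the operator norm from $C^1$ to $C^0$, they can thus be covered by $n^{O(n^2)}$ sets of diameter $d^k$. For large $n$ this number is less than $2^{cn^3}$, so two different metrics fall in the same set. Taking $n=n(k)$ large enough gives $g_k$, $g_k'$ and $d_k$.
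\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ale} G. Alessandrini, Stable determination of conductivity by boundary measurements, \emph{Appl. Anal.} 27 (1988).
\bibitem{Arn} V. I. Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed., Springer, 1988.
\bibitem{Aro} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} 36 (1957).
\bibitem{Bin} M. Bineau, On the existence of force-free magnetic fields, \emph{Comm. Pure Appl. Math.} 25 (1972).
\bibitem{BA} T. Z. Boulmezaoud and T. Amari, On the existence of non-linear force-free fields in three-dimensional domains, \emph{Z. Angew. Math. Phys.} 51 (2000).
\bibitem{Cal} A. P. Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Rio de Janeiro, 1980.
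\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, The anisotropic Calder\'on problem and its linearizations from local boundary measurements, arXiv:2612.32591.
\bibitem{Cho} M. Choulli, H\"older stability for a semilinear elliptic inverse problem, arXiv:2206.06746.
\bibitem{DKN} T. Daud\'e, N. Kamran and F. Nicoleau, Stability in the anisotropic Calder\'on problem for Painlev\'e--Liouville Riemannian manifolds, arXiv:2602.13703.
\bibitem{EP1} A. Enciso and D. Peralta-Salas, Knots and links in steady solutions of the Euler equation, \emph{Ann. of Math.} 175 (2012).
\bibitem{EP2} A. Enciso and D. Peralta-Salas, Existence of knotted vortex tubes in steady Euler flows, \emph{Acta Math.} 214 (2015).
\bibitem{EPoS} A. Enciso, D. Poyato and J. Soler, Stability results, almost global generalized Beltrami fields and applications to vortex structures in the Euler equations, arXiv:1605.06626.
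\bibitem{EV} A. Enciso and C. Valero, A Calder\'on problem for Beltrami fields, arXiv:2411.12511.
\bibitem{FO} A. Feizmohammadi and L. Oksanen, An inverse problem for a semi-linear elliptic equation in Riemannian geometries, arXiv:1904.00608.
\bibitem{GR} H. Grad and H. Rubin, Hydromagnetic equilibria and force-free fields, \emph{Proc. 2nd UN Conf. on the Peaceful Uses of Atomic Energy} 31 (1958).
\bibitem{Kia} Y. Kian, Lipschitz and H\"older stable determination of nonlinear terms for elliptic equations, arXiv:2203.02918.
\bibitem{KRS} H. Koch, A. R\"uland and M. Salo, On instability mechanisms for inverse problems, \emph{Ars Inven. Anal.} (2021).
\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, \emph{Invent. Math.} 212 (2018).
\bibitem{LLLS} M. Lassas, T. Liimatainen, Y.-H. Lin and M. Salo, Inverse problems for elliptic equations with power type nonlinearities, arXiv:1903.12562.
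\bibitem{LLS} M. Lassas, T. Liimatainen and M. Salo, The Poisson embedding approach to the Calder\'on problem, \emph{Math. Ann.} 377 (2020).
\bibitem{LTU} M. Lassas, M. Taylor and G. Uhlmann, The Dirichlet-to-Neumann map for complete Riemannian manifolds with boundary, \emph{Comm. Anal. Geom.} 11 (2003).
\bibitem{LU} M. Lassas and G. Uhlmann, On determining a Riemannian manifold from the Dirichlet-to-Neumann map, \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001).
\bibitem{Lax} P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, \emph{Comm. Pure Appl. Math.} 9 (1956).
\bibitem{LeeU} J. M. Lee and G. Uhlmann, Determining anisotropic real-analytic conductivities by boundary measurements, \emph{Comm. Pure Appl. Math.} 42 (1989).
\bibitem{Mal} B. Malgrange, Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution, \emph{Ann. Inst. Fourier} 6 (1956).
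\bibitem{Man} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001).
\bibitem{OAI} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, 2026, \url{https://github.com/openai/math}.
\bibitem{Pal} K. J. Palmer, Exponential dichotomies and transversal homoclinic points, \emph{J. Differential Equations} 55 (1984).
\bibitem{Sch} G. Schwarz, \emph{Hodge Decomposition: A Method for Solving Boundary Value Problems}, Lecture Notes in Math. 1607, Springer, 1995.
\bibitem{SU} P. Stefanov and G. Uhlmann, Linearizing non-linear inverse problems and an application to inverse backscattering, \emph{J. Funct. Anal.} 256 (2009).
\end{thebibliography}

\end{document}
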